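\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title[Bethe Ansatz for closed difference Toda chains]
{Exact Bethe Ansatz for the closed difference Toda chains associated with root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We diagonalize the weakly coupled closed difference Toda chain of an arbitrary reduced root system by a Bethe Ansatz on the lattice points of a Weyl alcove. The Bethe equations are exact. They are the critical point equations of a convex function built from the scattering phases of the open chain and a convergent Nekrasov-Shatashvili instanton series, and the corresponding wave functions form an orthogonal basis. A continuum limit proves the Nekrasov-Shatashvili quantization conditions, including their completeness, for the weakly coupled periodic quantum Toda chain of every such root system.
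\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Open Toda chains can be solved for all root systems at once. Their eigenfunctions are Whittaker functions, and for Ruijsenaars' difference chains \cite{Ru} they are $q$-Whittaker functions \cite{Et,FFJMM}. Van Diejen and Emsiz \cite{DE} realized a difference chain with a boundary interaction of Askey-Wilson type as a self-adjoint operator on a cone of lattice points, and showed that its scattering matrix factorizes.

When a chain is closed by the interaction attached to the affine root, the spectrum becomes discrete and much less is known. The scattering matrix suggests Bethe equations, but these hold only asymptotically \cite{Su}. For the ordinary periodic chain of type $A$, exact and complete quantization conditions were obtained in Refs. \cite{Gu,Sk,PG,An}. Nekrasov and Shatashvili \cite{NS} proposed that the exact conditions are the Bethe equations corrected by an instanton series. Their proposal makes sense for every gauge group, and for type $A$ it was derived by Kozlowski and Teschner \cite{KT}; see Refs. \cite{HM,BKP} for the difference chain of type $A$ in the modular setting. On a finite lattice, the periodic difference chain and a chain with two-sided boundary interactions have been solved through their equivalence with $q$-boson models \cite{Ko,vD1,vD2}. These methods rely on $2\times2$ Lax matrices or on particles hopping along a line. We know of no exact solution that applies to all root systems.

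Here we give such a solution at weak coupling. The closed difference chain with $0<q<1$ lives on the weights inside a Weyl alcove of size $\ell$. Its eigenfunctions turn out to be Weyl group sums of Floquet series, with spectral parameters fixed by
\begin{equation}\label{intro}
\ell\,\xi+\sum_{\alpha\in R_+}m_\alpha\arg S_\alpha(\xi)\,\alpha-\nabla\mathcal W(\xi)=2\pi\mu .
\end{equation}
In this formula $S_\alpha$ is the pair scattering matrix of the open chain, $\mathcal W$ is a convergent instanton series in $q^\ell$, and $\mu$ runs over the lattice points of a dual alcove. The resulting wave functions are orthogonal and complete (Theorem \ref{main}). They deform the Kac-Peterson matrix; a Hall-Littlewood deformation of that matrix for general root systems was recently given in Ref. \cite{DE2}. Our estimates are uniform as $q\to1$, and they yield the Nekrasov-Shatashvili description of the whole spectrum of the ordinary periodic Toda chain (Theorem \ref{cont}).

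Weak coupling means that $q^\ell(1-q)^{-2h}$, with $h$ the Coxeter number of the affine diagram, lies below a constant that depends only on that diagram. This covers all large alcoves for every $q$, and all small $q$ for every alcove. Outside this range we obtain the eigenvalues only by analytic continuation. Generic Askey-Wilson boundary couplings and the case $|q|=1$ are not treated.

Several ingredients are borrowed. Floquet series were applied to the Toda chain by Gutzwiller \cite{Gu}. Our quantum integrals are a version of Etingof's \cite{Et}, and we handle them by a refactorization in the spirit of Ref. \cite{HKKR}. The Gaussian kernel is the affine analog of the one in Ref. \cite{CF}. The non-stationary series is that of Refs. \cite{FFJMM,BF}, and the passage to its stationary limit follows Ref. \cite{BE}; see also Refs. \cite{Sh,DK} for type $A$. The use of convexity and of a deformation to prove completeness goes back to Refs. \cite{YY,Do}. The new step is the exact computation of the reflection amplitudes at all walls of the alcove.

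Section \ref{sec2} defines the chain and Section \ref{sec3} constructs the Floquet series. Integrability is treated in Section \ref{sec4} and the reflection amplitudes in Section \ref{sec5}. The diagonalization follows in Section \ref{sec6} and the continuum limit in Section \ref{sec7}. An appendix contains three identities for a $q$-Bessel function.

\section{Difference Toda chain on a Weyl alcove}\label{sec2}
Let $R$ be an irreducible reduced root system spanning a Euclidean space $\mathfrak a$ of dimension $n$. We write $R_+$ for the positive roots, $\alpha_1,\ldots,\alpha_n$ for the simple roots, $\omega_1,\ldots,\omega_n$ for the fundamental weights, $\rho$ for their sum, $W$ for the Weyl group, and $Q$, $Q^\vee$, $P$ for the root, coroot and weight lattices. The inner product is normalized so that $d_\alpha:=|\alpha|^2/2$ equals $1$ on the shortest roots, and $\alpha^\vee=\alpha/d_\alpha$.

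Let $\theta=a_1\alpha_1+\cdots+a_n\alpha_n$ be either the highest root or the highest short root, and put
\[
\alpha_0:=-\theta,\qquad a_0:=1,\qquad h:=a_0+\cdots+a_n .
\]
The vectors $\alpha_0,\ldots,\alpha_n$ realize in this way every affine Dynkin diagram except $A_{2n}^{(2)}$. We fix $q=e^{-\hbar}\in(0,1)$ and set $q_\alpha:=q^{d_\alpha}$. For $0\le j\le n$ we abbreviate $d_j:=d_{\alpha_j}$ and $q_j:=q_{\alpha_j}$, and $s_j\in W$ denotes the linear reflection along $\alpha_j$.

Given an integer level $c\geq0$, let $\ell:=\langle\rho,\theta\rangle+d_0(c+1)$ and
\[
X_0(x):=q^{\ell+\langle\alpha_0,x\rangle},\qquad X_j(x):=q^{\langle\alpha_j,x\rangle}\quad(1\le j\le n).
\]
For $x\in P$ one has $X_j(x)\in q_j^{\mathbb Z}$. The configuration space and its weight are
\begin{equation}\label{Delta}
\Lambda:=\{x\in P\mid X_j(x)<1\text{ for }0\le j\le n\},\qquad
\Delta:=\prod_{j=0}^n(X_j;q_j)_\infty ,
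\end{equation}
where $(u;q)_m:=\prod_{0\le k<m}(1-uq^k)$. Thus $\Lambda-\rho$ consists of the dominant weights $\lambda$ with $\langle\lambda,\theta^\vee\rangle\le c$. The weight $\Delta$ is positive on $\Lambda$ and vanishes on $P\setminus\Lambda$.

Let $(T_\nu u)(x):=u(x+\nu)$. If $R$ has a minuscule weight $\omega$, the Hamiltonian is
\begin{equation}\label{Hmin}
H=\sum_{\nu\in W\omega}\ \prod_{\substack{0\le j\le n\\ \langle\nu,\alpha_j^\vee\rangle=-1}}(1-q_j^{-1}X_j)\ T_\nu .
\end{equation}
For $R=A_n$ and $\omega=\omega_1$ this is Ruijsenaars' periodic chain in the center-of-mass frame. For $R=D_n$ and $\omega=\omega_1$ it is the $D_n$-type chain of \cite[Sec.~2]{DE} with the boundary interaction placed at both ends.

To include all root systems and all quantum integrals, we call a \emph{module} a finite-dimensional complex vector space $V=\bigoplus_{\nu\in P}V_\nu$ with operators $E_j$, $F_j$ of degrees $\alpha_j$, $-\alpha_j$ ($0\le j\le n$) such that $[E_j,F_k]=0$ for $j\neq k$ and
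\[
[E_j,F_j]=[\langle\nu,\alpha_j^\vee\rangle]_j\ \text{ on }V_\nu,\qquad
[m]_j:=\frac{q_j^{m/2}-q_j^{-m/2}}{q_j^{1/2}-q_j^{-1/2}} .
\]
The level-zero fundamental representations of the quantum affine algebra \cite{Ka} provide, for each $1\le k\le n$, a module with $\dim V_{\omega_k}=1$ and with all weights in the convex hull of $W\omega_k$. In terms of the divided powers $E_j^{(m)}=E_j^m/[m]_j!$ and $F_j^{(m)}=F_j^m/[m]_j!$ we define
\begin{equation}\label{HV}
\begin{split}
H_V&:=\sum_\nu A_\nu(x)T_\nu,\\
A_\nu(x)&:=\tr_{V_\nu}\prod_{j=0}^n\sum_{m\ge0}\bigl(-q_j^{-1/2}X_j(x+\tfrac12\nu)\bigr)^mF_j^{(m)}E_j^{(m)},
\end{split}
\end{equation}
with the factors ordered by increasing $j$. A minuscule module gives back \eqref{Hmin}. Finally, let $\Theta$ be the Gaussian convolution on $P$ and let $K$ be the transfer matrix
\begin{equation}\label{K}
\Theta:=\sum_{\nu\in P}q^{|\nu|^2/2}T_\nu,\qquad K:=\Theta\Delta .
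\end{equation}
It acts as a self-adjoint operator in the finite-dimensional Hilbert space $\ell^2(\Lambda,\Delta)$.

\section{Floquet series}\label{sec3}
For $\beta=(\beta_0,\ldots,\beta_n)\in\mathbb N^{n+1}$, with $0\in\mathbb N$, we write $X^\beta:=\prod_jX_j^{\beta_j}$, $\deg\beta:=\sum_j\beta_j$ and $\bar\beta:=\sum_j\beta_j\alpha_j\in Q$. Let $\delta:=(a_0,\ldots,a_n)$. Then $\bar\beta=0$ if $\beta\in\mathbb N\delta$, and $|\bar\beta|^2\ge2$ otherwise. The monomial $z:=X^\delta$ has the value $q^\ell$ at every $x$.

For the moment we regard the $X_j$ as indeterminates, and we let $\CT:\mathbb C[[X]]\to\mathbb C[[z]]$ delete all monomials with $\bar\beta\ne0$. For $\xi\in\mathfrak a$ and an auxiliary parameter $\epsilon\in\mathbb R$, define an operator $G$ on $\mathbb C[[X]]$ by
\[
GX^\beta:=g_\beta X^\beta,\qquad g_\beta:=q^{|\bar\beta|^2/2}e^{i\langle\xi,\bar\beta\rangle+i\epsilon\beta_0}.
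\]
At $\epsilon=0$ it inverts $\Theta$ up to a scalar. Indeed, completing the square gives
\begin{equation}\label{gauss}
\Theta\bigl(e^{i\langle\xi,x\rangle}g_\beta X^\beta\bigr)=\vartheta(\xi)e^{i\langle\xi,x\rangle}X^\beta,\qquad
\vartheta(\xi):=\sum_{\nu\in P}q^{|\nu|^2/2}e^{i\langle\xi,\nu\rangle}.
\end{equation}
Accordingly, we define $f=\sum_\beta f_\beta X^\beta$, $L\in\mathbb C[[z]]$ and $\phi$ by
\begin{equation}\label{floquet}
Gf=L\Delta f=:\phi,\qquad \CT f=1 .
\end{equation}
These conditions are equivalent to $\CT f=1$ together with
\begin{equation}\label{rec}
L^{-1}=1+\CT\bigl((\Delta-1)f\bigr),\qquad
(g_\beta-1)f_\beta=\bigl((L\Delta-1)f\bigr)_\beta\quad(\bar\beta\ne0).
\end{equation}
Since $|g_\beta|\le q$ for $\bar\beta\neq0$, they determine $f$ and $L$ degree by degree, and no small denominators occur. We write $\log L=\sum_{k\ge1}b_k(\xi,\epsilon)z^k$.

We measure Fourier series in $\xi$, and power series with such coefficients, by the submultiplicative norms
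\[
\Bigl\|\sum_{\gamma\in Q}u_\gamma e^{i\langle\xi,\gamma\rangle}\Bigr\|:=\sum_\gamma|u_\gamma|q^{-|\gamma|/8},\qquad
\Bigl\|\sum_\beta u_\beta X^\beta\Bigr\|:=\sum_\beta\|u_\beta\|\,r^{\deg\beta},
\]
where $r:=r_0(1-q)^2$ and $r_0:=1/(64(n+1))$.

\begin{lemma}[Convergence]\label{conv}
For real $\epsilon$ one has $\|f-1\|\le\frac12$ and $\|\log L\|\le1-q$. Moreover, $\|\partial_\epsilon b_k(\cdot,0)\|\le4hk\,r^{-hk}$.
\end{lemma}

\begin{proof}
From \eqref{Delta} we get $\eta:=\|\Delta-1\|\le e^{(n+1)r/(1-q)}-1\le(1-q)/32$. Fix $N\ge1$ and allow $\epsilon$ to be complex with $|\operatorname{Im}\epsilon|\le\hbar/(4N)$. If $\deg\beta\le N$ and $\bar\beta\neq0$, then
\[
\|g_\beta\|\le q^{|\bar\beta|^2/2-|\bar\beta|/8-1/4}\le q^{1/2},\qquad\text{so}\qquad
\|(1-g_\beta)^{-1}\|\le\frac2{1-q}.
\]
Let $\|\cdot\|_m$ be the norm of the part of degree at most $m$. Suppose that $m\le N$ and $\|f\|_{m-1}\le2$. Then \eqref{rec} gives in turn
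\[
\|L^{-1}-1\|_m\le2\eta,\quad
\|L\Delta-1\|_m\le\frac{3\eta}{1-2\eta}\le4\eta,\quad
\|f-1\|_m\le\frac{16\eta}{1-q}\le\frac12 .
\]
By induction these bounds hold for $m=N$, and hence $\|\log L\|_N\le3\eta\le1-q$. For real $\epsilon$ we let $N\to\infty$. The last claim is Cauchy's estimate with $N=hk$, since $1-q\le\hbar$.
\end{proof}

The \emph{coupling} of the chain is the number
\[
\zeta:=q^\ell(1-q)^{-2h}.
\]
Whenever a series is evaluated at $z=q^\ell$ we assume that $\tau:=q^\ell r^{-h}=\zeta r_0^{-h}\le\frac12$. The series
\begin{equation}\label{WU}
\mathcal W(\xi):=\sum_{k\ge1}b_k(\xi,0)\frac{z^k}k,\qquad
\mathcal U(\xi):=\sum_{k\ge1}\partial_\epsilon b_k(\xi,0)\frac{z^k}k
\end{equation}
then converge, with $\|\mathcal W\|\le(1-q)\tau$ and $\|\mathcal U\|\le8h\tau$. We write $f_\xi$, $L_\xi$, $\phi_\xi$ for the series at $\epsilon=0$, so that $L_\xi=\exp(z\partial_z\mathcal W(\xi))$.

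Let $x_*\in\mathfrak a$ be the point at which all $X_j$ equal $q^{\ell/h}$. Since $X^\beta(x)=X^\beta(x_*)q^{\langle\bar\beta,x-x_*\rangle}$, Lemma \ref{conv} shows that
\begin{equation}\label{growth}
\sum_\beta|g_\beta f_\beta|\,X^\beta(x)\le\tfrac32\,q^{-|x-x_*|^2/2}.
\end{equation}
So $\phi_\xi$ converges absolutely at every $x\in P$, and $f_\xi=L_\xi^{-1}\Delta^{-1}\phi_\xi$ converges absolutely at every $x\in\Lambda$.

The series $\mathcal W$ is real for real $\xi$. To see this, note that at $\epsilon=0$ one has $\CT(u\,G_\xi v)=\CT(v\,G_{-\xi}u)$. Taking $u=f_{-\xi}$ and $v=f_\xi$ gives $L_\xi=L_{-\xi}$, while $L_{-\xi}=\overline{L_\xi}$ by \eqref{rec}.

The role of $\epsilon$ is as follows. For $u\in\mathbb C[[z]]$ one has $G(u(z)v)=u(e^{i\epsilon}z)Gv$. Hence, when $\epsilon/2\pi$ is irrational,
\begin{equation}\label{Z}
Z:=\exp\Bigl(\sum_{k\ge1}\frac{b_k(\xi,\epsilon)z^k}{e^{-ik\epsilon}-1}\Bigr)\phi
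\qquad\text{satisfies}\qquad Z=G(\Delta^{-1}Z).
\end{equation}
It is the only solution with constant term $1$, because $g_\beta\ne1$ for $\beta\neq0$. For the coefficients of $J:=\Delta^{-1}Z$ this equation is the fermionic recursion of Ref. \cite{FFJMM}, and coefficientwise
\[
\mathcal W=-i\lim_{\epsilon\to0}\epsilon\log J .
\]
For type $A$, and conjecturally in Ref. \cite{BF} for all simply laced types, $J$ is the $K$-theoretic partition function of instantons with a Borel reduction along a line. In this sense $\mathcal W$ is the instanton part of the Nekrasov-Shatashvili superpotential. Our proofs use only the definition \eqref{WU}.

\section{Integrability}\label{sec4}
The operators $H_V$ act on $e^{i\langle\xi,x\rangle}\mathbb C[[X]]$ through $T_\nu X^\beta=q^{\langle\bar\beta,\nu\rangle}X^\beta T_\nu$. We let $G$, with $\epsilon=0$, act on the second factor. Let $\tilde H_V=\sum_\nu\tilde A_\nu T_\nu$ be defined as in \eqref{HV}, with $E_j^{(m)}F_j^{(m)}$ in place of $F_j^{(m)}E_j^{(m)}$.

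\begin{proposition}[Quantum Integrals]\label{int}
Let $0<q<1$ and $c\ge0$ be arbitrary.

(i). There is a series $\hat E_V(\xi)=\sum_\nu\dim V_\nu\,e^{i\langle\xi,\nu\rangle}+O(z)$ in $\mathbb C[[z]]$ such that $e^{i\langle\xi,x\rangle}f_\xi$ and $e^{i\langle\xi,x\rangle}\phi_\xi$ are formal eigenfunctions of $H_V$ and $\tilde H_V$, respectively, with eigenvalue $\hat E_V(\xi)$.

(ii). The $H_V$ restrict to operators in $\ell^2(\Lambda,\Delta)$ that commute with each other and with $K$. This family is closed under taking adjoints, and its joint eigenspaces are one-dimensional.
\end{proposition}

\begin{proof}
We first prove the intertwining relations
\begin{equation}\label{inter}
\tilde H_V\Delta=\Delta H_V,\qquad H_V\Theta=\Theta\tilde H_V,\qquad GH_V=\tilde H_VG .
\end{equation}
Put $p=\langle\nu,\alpha_j^\vee\rangle$. On $V_\nu$ one has the standard commutation rule \cite[\S23.1]{Lu}
\[
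E_j^{(m)}F_j^{(m)}=\sum_{k=0}^m\genfrac[]{0pt}{}{p}{k}_jF_j^{(m-k)}E_j^{(m-k)} .
\]
By the $q$-binomial theorem it is equivalent to
\begin{equation}\label{EF}
\sum_m(-s)^mE_j^{(m)}F_j^{(m)}=\frac{(q_j^{(1-p)/2}s;q_j)_\infty}{(q_j^{(1+p)/2}s;q_j)_\infty}\sum_m(-s)^mF_j^{(m)}E_j^{(m)} .
\end{equation}
Substituting $s=q_j^{-1/2}X_j(x+\frac12\nu)$ yields
\begin{equation}\label{AA}
\Delta(x+\nu)\tilde A_\nu(x)=\Delta(x)A_\nu(x),
\end{equation}
which is the first relation.

Next put $D_{\nu,\beta}:=X^\beta(x+\frac12\nu)T_\nu$, $\mathbf E:=\prod_jE_j^{(\beta_j)}$ and $\mathbf F:=\prod_jF_j^{(\beta_j)}$. As $E_j$ commutes with $F_k$ for $j\ne k$, the coefficients of $D_{\nu,\beta}$ in $H_V$ and of $D_{\nu+\bar\beta,\beta}$ in $\tilde H_V$ are $\prod_j(-q_j^{-1/2})^{\beta_j}$ times $\tr_{V_\nu}\mathbf{FE}$ and $\tr_{V_{\nu+\bar\beta}}\mathbf{EF}$, respectively. These traces are equal. Expanding the squares in the exponents shows that $D_{\nu,\beta}\Theta=\Theta D_{\nu+\bar\beta,\beta}$ and $GD_{\nu,\beta}=D_{\nu+\bar\beta,\beta}G$. The other two relations follow.

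(i). By \eqref{inter}, the series $u:=e^{-i\langle\xi,x\rangle}H_V(e^{i\langle\xi,x\rangle}f_\xi)$ solves $Gu=L_\xi\Delta u$. Put $\hat E_V(\xi):=\CT u$. Then $u-\hat E_V(\xi)f_\xi$ is a solution annihilated by $\CT$. A term of lowest degree in it would have $\bar\beta\ne0$ and $g_\beta=1$, so it vanishes. Applying $G$ gives the claim for $\phi_\xi$.

(ii). By \eqref{AA}, $A_\nu(x)=0$ when $x\in\Lambda$ and $x+\nu\notin\Lambda$. So $H_V$ restricts to $\Lambda$, and it commutes with $K$ by \eqref{inter}. A commutator $[H_V,H_{V'}]$ has the form $\sum_\beta X^\beta D_\beta$, where the $D_\beta$ have constant coefficients. It annihilates $e^{i\langle\xi,x\rangle}f_\xi$ for all $\xi$, so it vanishes, again by inspection of the lowest degree. Equation \eqref{AA} also shows that the adjoint of $H_V$ is $H_{V'}$, where $V'_{-\nu}:=\overline{V_\nu}$ with the roles of $E_j$ and $F_j$ exchanged.

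It remains to show that a joint eigenfunction $u\ne0$ cannot vanish at $\rho$. Choose $x\in\Lambda$ with $u(x)\ne0$ and $\langle x,\rho\rangle$ minimal. If $x\ne\rho$, then $x':=x-\omega_k\in\Lambda$ for some $k$. For the $k$th fundamental module, the eigenvalue equation at $x'$ reduces to $A_{\omega_k}(x')u(x)=0$. But $E_1,\ldots,E_n$ and $F_0$ annihilate $V_{\omega_k}$, so \eqref{EF} gives $A_{\omega_k}(x')=(X_0(x);q_0)_\infty/(X_0(x');q_0)_\infty\ne0$. This is a contradiction.
\end{proof}

Each coefficient of $\hat E_V$ is a combination of finitely many $f_\beta$, so this series converges at $z=q^\ell$ by Lemma \ref{conv}.

\section{Scattering at the walls}\label{sec5}
We now compare $\phi_\xi$ with $\phi_{s_j\xi}$ behind the $j$th wall, that is, for $X_j\in q_j^{-\mathbb N}$. For $\epsilon\ne0$ the relation is the same as in rank one. Put $\epsilon_0:=\epsilon$ and $\epsilon_j:=0$ for $j\ge1$.

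\begin{lemma}\label{nonst}
Let $\epsilon/2\pi$ be irrational, fix $0\le j\le n$, and assume that $t:=e^{i\langle\xi,\alpha_j\rangle+i\epsilon_j}\neq1$. Let $Z$ and $Z'$ be the series \eqref{Z} at $\xi$ and at $\xi':=s_j\xi-\epsilon_j\alpha_j^\vee$. As power series in the $X_k$ with $k\ne j$, they have coefficients that are entire in $X_j$, and
\[
(q_jt;q_j)_\infty Z=t^m(q_j/t;q_j)_\infty Z'\qquad\text{at}\quad X_j=q_j^{-m},\quad m\in\mathbb N .
\]
\end{lemma}

\begin{proof}
We use the function $\Psi_t$ and the operator $B_t$ of Appendix \ref{appA}, with base $q_j$ and variable $X_j$. For $0\le k\le N$ and $s:=tq_j^{2k-N}$, consider
\[
\chi_{N,k}:=\bigl(X_j^k\Psi_s,\ X_j^{N-k}\Psi_{1/s}\bigr),\qquad
\mathbf B_N:=\operatorname{diag}\bigl(B_{tq_j^{-N}},\ t^NB_{t^{-1}q_j^{-N}}\bigr).
\]
Let $\mathcal V_N$ be the span of $\chi_{N,0},\ldots,\chi_{N,N}$. It has three properties.
\begin{itemize}
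\item By \eqref{A1}, $\mathbf B_N\chi_{N,k}=q_j^{k^2-kN}t^k\chi_{N,k}$. Hence $\mathbf B_N$ preserves $\mathcal V_N$.
\item By \eqref{A2}, $(1-s)\chi_{N,k}=\chi_{N+1,k}-s\chi_{N+1,k+1}$. Since $s\ne1$, we get $\mathcal V_N\subset\mathcal V_{N+1}$.
\item By \eqref{A3}, every $(u,u')\in\mathcal V_N$ satisfies $u(q_j^{-m})=t^mu'(q_j^{-m})$.
\end{itemize}
Expand $\bigl((q_jt;q_j)_\infty Z,\ (q_j/t;q_j)_\infty Z'\bigr)=\sum_\gamma X^\gamma\mathbf Z_\gamma(X_j)$, where $\gamma_j=0$. Put $N_\gamma:=-\langle\bar\gamma,\alpha_j^\vee\rangle$. This is a nonnegative integer, and it is nondecreasing in each component of $\gamma$. It suffices to prove that $\mathbf Z_\gamma\in\mathcal V_{N_\gamma}$.

On $X^\gamma X_j^k$, the operators $G$ at $\xi$ and at $\xi'$ have the eigenvalues
\[
g_\gamma\,q_j^{k^2-kN_\gamma}t^k\qquad\text{and}\qquad g_\gamma\,q_j^{k^2-kN_\gamma}t^{N_\gamma-k},
\]
with $g_\gamma$ taken at $\xi$ in both. So the equation in \eqref{Z} reads
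\[
(1-g_\gamma\mathbf B_{N_\gamma})\mathbf Z_\gamma=g_\gamma\mathbf B_{N_\gamma}\sum_{\gamma'<\gamma}e_{\gamma-\gamma'}\mathbf Z_{\gamma'},
\]
where the scalars $e_\gamma$ are the Taylor coefficients of $\prod_{k\ne j}(X_k;q_k)_\infty^{-1}$. For $\gamma=0$ the constant terms force $\mathbf Z_0=\chi_{0,0}$. For $\gamma\ne0$ the right-hand side lies in $\mathcal V_{N_\gamma}$ by induction. The operator on the left is triangular with nonzero diagonal, so it is injective on pairs of power series. It preserves the finite-dimensional space $\mathcal V_{N_\gamma}$, and is therefore bijective on it. Hence $\mathbf Z_\gamma\in\mathcal V_{N_\gamma}$.
\end{proof}

At $\epsilon=0$ the singular factor in \eqref{Z} leaves a finite trace. To state the result, we introduce the pair scattering matrix of the open chain (cf. \cite[Sec.~8]{DE}) and a multiplicity,
\[
S_\alpha(\xi):=\frac{(q_\alpha e^{i\langle\xi,\alpha\rangle};q_\alpha)_\infty}{(q_\alpha e^{-i\langle\xi,\alpha\rangle};q_\alpha)_\infty},\qquad
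m_\alpha:=\min(1,d_\theta/d_\alpha).
\]
For $\alpha\in R_+$, the number $m_\alpha\langle\alpha,\theta^\vee\rangle$ equals $2$ if $\alpha=\theta$, equals $1$ if $\alpha\ne\theta$ and $s_0\alpha\notin R_+$, and equals $0$ otherwise. It follows that
\begin{equation}\label{hid}
\sum_{\alpha\in R_+}m_\alpha\langle\alpha,v\rangle\,\alpha^\vee=hv\qquad(v\in\mathfrak a).
\end{equation}
Indeed, the left-hand side is a multiple of $v$ by $W$-invariance, and for $v=\theta^\vee$ its inner product with $\theta$ is $2+\sum_{\alpha\in R_+}\langle\alpha^\vee,\theta\rangle=2h$. We define the \emph{Yang-Yang function}
\begin{equation}\label{YY}
\mathcal Y(\xi):=\frac\ell2|\xi|^2+2\sum_{\alpha\in R_+}m_\alpha\sum_{k\ge1}\frac{q_\alpha^k\cos k\langle\xi,\alpha\rangle}{k^2(1-q_\alpha^k)}-\mathcal W(\xi).
\end{equation}
Its gradient is the left-hand side of \eqref{intro}. We also set
\[
C(\xi):=e^{i\mathcal U(\xi)}\prod_{\alpha\in R_+}(q_\alpha e^{i\langle\xi,\alpha\rangle};q_\alpha)_\infty,\qquad
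\Phi_\xi(x):=C(\xi)e^{i\langle\xi,x\rangle}\phi_\xi(X(x)).
\]

\begin{proposition}[Reflection Amplitudes]\label{refl}
The series $L_\xi$, $\mathcal W(\xi)$ and $\hat E_V(\xi)$ are $W$-invariant. If $x\in P$ and $X_j(x)\ge1$, then
\begin{equation}\label{amp}
\Phi_{s_j\xi}(x)=
\begin{cases}
\Phi_\xi(x)&\text{for }1\le j\le n,\\
e^{-i\langle\theta^\vee,\nabla\mathcal Y(\xi)\rangle}\Phi_\xi(x)&\text{for }j=0.
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{nonst} and \eqref{Z}, at $X_j=q_j^{-m}$ we have
\[
(q_jt;q_j)_\infty\phi=t^m(q_j/t;q_j)_\infty
\exp\Bigl(\sum_{k\ge1}\frac{b_k(\xi',\epsilon)-b_k(\xi,\epsilon)}{e^{-ik\epsilon}-1}z^k\Bigr)\phi',
\]
where $\phi'$ is taken at $\xi'$. This is an identity of formal series in the remaining variables. The coefficients of $\phi$ and $\phi'$ are continuous in $(\xi,\epsilon)$, because $|g_\beta f_\beta|\le q^{|\bar\beta|^2/2}r^{-\deg\beta}$. The constant term of the left-hand side is $\Psi_t(q_j^{-m})$, which is $1$ for $m=0$. So each coefficient in the exponent stays bounded as $\epsilon\to0$. This forces $b_k(s_j\xi,0)=b_k(\xi,0)$, first for generic $\xi$ and then for all $\xi$. Thus $L_\xi$ and $\mathcal W$ are $W$-invariant.

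Passing to the limit $\epsilon\to0$ now gives, with $t=e^{i\langle\xi,\alpha_j\rangle}$,
\begin{equation}\label{stat}
e^{i\mathcal U(\xi)}(q_jt;q_j)_\infty\,\phi_\xi=\sigma_j\,t^me^{i\mathcal U(s_j\xi)}(q_j/t;q_j)_\infty\,\phi_{s_j\xi}\qquad(X_j=q_j^{-m}).
\end{equation}
Here $\sigma_j=1$ for $j\ge1$. For $j=0$ the shift $\xi'=s_0\xi+\epsilon\theta^\vee$ contributes
\[
\sigma_0=e^{i\langle\theta^\vee,\nabla\mathcal W(s_0\xi)\rangle}=e^{-i\langle\theta^\vee,\nabla\mathcal W(\xi)\rangle}.
\]

Let $j\ge1$, and multiply \eqref{stat} by $e^{i\langle\xi,x\rangle}$, noting that $t^me^{i\langle\xi,x\rangle}=e^{i\langle s_j\xi,x\rangle}$. Apply $\tilde H_V$ at a value of $m$ that exceeds all its shifts. By Proposition \ref{int}, the product $(\hat E_V(\xi)-\hat E_V(s_j\xi))\phi_\xi$ vanishes at $X_j=q_j^{-m}$. Since $\Psi_t(q_j^{-m})\ne0$ for generic $t$, the series $\hat E_V$ is $W$-invariant.

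All series in \eqref{stat} converge absolutely at $X=X(x)$ by \eqref{growth}, so the identity holds there. For $j\ge1$ it gives \eqref{amp}, because $s_j$ permutes $R_+\setminus\{\alpha_j\}$. For $j=0$ we have $\langle x,\theta^\vee\rangle=m+\ell/d_0$, whence $e^{i\langle s_0\xi,x\rangle}=t^me^{i\langle\xi,x\rangle}e^{-i\ell\langle\xi,\theta^\vee\rangle}$. Therefore
\[
\Phi_{s_0\xi}(x)=e^{-i\ell\langle\xi,\theta^\vee\rangle}\sigma_0^{-1}S_\theta(\xi)^{-1}
\prod_{\substack{\alpha\in R_+\\ s_0\alpha\notin R_+}}S_\alpha(\xi)^{-1}\ \Phi_\xi(x).
\]
The exponent of $S_\alpha^{-1}$ is $m_\alpha\langle\alpha,\theta^\vee\rangle$, so this is \eqref{amp}.
\end{proof}

\section{Diagonalization}\label{sec6}
Let $M$ be the lattice spanned by $W\theta^\vee$ and let $M^*$ be its dual. Thus $M^*$ is the weight lattice if $\theta$ is the highest root, and the coweight lattice otherwise. The quantum numbers and the wave functions are
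\begin{align}
\hat\Lambda&:=\{\mu\in M^*\mid0<\langle\mu,\alpha\rangle<\ell\text{ for all }\alpha\in R_+\},\nonumber\\
\psi_\xi(x)&:=\sum_{w\in W}\sign(w)\,C(w\xi)\,e^{i\langle w\xi,x\rangle}f_{w\xi}(X(x))\qquad(x\in\Lambda).\label{psi}
\end{align}

\begin{theorem}[Diagonalization]\label{main}
There is a constant $\zeta_0>0$, depending only on $R$ and $\theta$, such that the following holds whenever $q^\ell(1-q)^{-2h}<\zeta_0$.

(i). The Hessian of $\mathcal Y$ \eqref{YY} is bounded below by $\hbar^{-1}$. For each $\mu\in\hat\Lambda$, the Bethe equation
\begin{equation}\label{bethe}
\nabla\mathcal Y(\xi)=2\pi\mu
\end{equation}
has a unique solution $\xi_\mu\in\mathfrak a$, and $0<\langle\xi_\mu,\alpha\rangle<2\pi$ for all $\alpha\in R_+$.

(ii). The functions $\psi_{\xi_\mu}$, $\mu\in\hat\Lambda$, form an orthogonal basis of $\ell^2(\Lambda,\Delta)$. For $\xi=\xi_\mu$ and every module $V$,
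\begin{equation}\label{eig}
H_V\psi_\xi=\hat E_V(\xi)\psi_\xi,\qquad K\psi_\xi=\vartheta(\xi)L_\xi^{-1}\psi_\xi .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: the Bethe roots.} Comparison with an integral gives
\[
\sum_{k\ge1}\frac{q_\alpha^k}{1-q_\alpha^k}\le\frac{1-\log(1-q)}{d_\alpha\hbar}.
\]
By \eqref{hid}, the Hessian of the middle term in \eqref{YY} is therefore at least $-2h(1-\log(1-q))/\hbar$. The Hessian of $\mathcal W$ has norm at most $\|\mathcal W\|\sup_{s>0}s^2e^{-\hbar s/8}\le18/\hbar$. Since $\ell\hbar=-\log\zeta-2h\log(1-q)$, the logarithms of $1-q$ cancel and
\[
\hbar\operatorname{Hess}\mathcal Y\ge-\log\zeta-2h-18 .
\]
This is at least $1$ when $\zeta_0$ is small. Then $\nabla\mathcal Y$ is a strictly monotone diffeomorphism of $\mathfrak a$. It is $W$-equivariant and differs from $\ell\xi$ by a $2\pi Q^\vee$-periodic map. So it intertwines the reflections in the hyperplanes $\langle\cdot,\alpha\rangle=2\pi k$ and $\langle\cdot,\alpha\rangle=2\pi k\ell$ ($k\in\mathbb Z$). By monotonicity it also matches their two sides. This proves (i).

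\emph{Step 2: the eigenvalue equations.} Let $\xi=\xi_\mu$ and $\Xi:=\sum_w\sign(w)\Phi_{w\xi}$, a function on all of $P$. For every $w$ one has $\langle\theta^\vee,\nabla\mathcal Y(w\xi)\rangle=2\pi\langle\theta^\vee,w\mu\rangle\in2\pi\mathbb Z$. By \eqref{amp}, the terms $w$ and $s_jw$ thus cancel wherever $X_j\ge1$. So $\Xi$ vanishes outside $\Lambda$. On $\Lambda$ it equals $L_\xi\Delta\psi_\xi$, by \eqref{floquet} and the $W$-invariance of $L_\xi$.

Propositions \ref{int} and \ref{refl} give $\tilde H_V\Xi=\hat E_V(\xi)\Xi$. By \eqref{inter} this is the first equation in \eqref{eig}. For the second, we compute $\Theta\Xi$ at $x\in\Lambda$ term by term with \eqref{gauss}. This is allowed, since the double series for $\phi_{w\xi}$ is dominated by $\vartheta(0)\sum_\beta|f_\beta|X^\beta(x)<\infty$. We obtain $L_\xi K\psi_\xi=\Theta\Xi=\vartheta(\xi)\psi_\xi$.

\emph{Step 3: orthogonality.} Fix $\ell$. The admissible values of $q$ form an interval with left endpoint $0$. As $q\to0$ we have $\tau\to0$, and Lemma \ref{conv} shows that $\xi_\mu\to2\pi\mu/\ell$, $C\to1$, and $f_\xi\to1$ on $\Lambda$. Hence
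\[
\psi_{\xi_\mu}(x)\longrightarrow\sum_{w\in W}\sign(w)e^{2\pi i\langle w\mu,x\rangle/\ell}.
\]
These limits form a basis of the functions on $\Lambda$. Indeed, the latter are the $W$-anti-invariant functions on the finite group $P/\ell M$. Its dual group is $M^*/\ell Q^\vee$, on which the anti-invariant functions are likewise the functions on $\hat\Lambda$. So $|\hat\Lambda|=|\Lambda|$, and for small $q$ the $\psi_{\xi_\mu}$ are a basis of joint eigenfunctions. By Proposition \ref{int} (ii) they are then orthogonal.

The estimates of Section \ref{sec3} involve only absolute values. They remain valid for complex $\hbar$, with $|q|$ in place of $q$, and for $\xi$ near the real space. Thus $\mathcal Y$, $L_\xi$ and $\Phi_\xi(x)$ are real analytic in $(q,\xi)$. By the implicit function theorem, $\xi_\mu$ and $\psi_{\xi_\mu}$ are real analytic in $q$. The orthogonality relations therefore hold on the whole interval.

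\emph{Step 4: no wave function vanishes.} Let $\xi=\xi_\mu$ and
\[
u(x):=\sum_{w\in W}\sign(w)C(w\xi)e^{i\langle w\xi,x\rangle}\qquad(x\in P).
\]
By (i) the characters in this sum are distinct, so $u\ne0$. Let $x^0\in P$ maximize $|u(x)|q^{|x-x_*|/8}$. Then $|u(x^0+\gamma)|\le q^{-|\gamma|/8}|u(x^0)|$ for all $\gamma\in P$. Inserting the Fourier series $f_\beta=\sum_\gamma f_{\beta,\gamma}e^{i\langle\xi,\gamma\rangle}$ into \eqref{psi} gives
\[
\psi_\xi(x^0)-u(x^0)=\sum_{\beta\ne0}X^\beta(x^0)\sum_{\gamma\in Q}f_{\beta,\gamma}\,u(x^0+\gamma),
\]
provided that
\begin{equation}\label{need}
X_j(x^0)\le r\qquad(0\le j\le n).
\end{equation}
In that case $x^0\in\Lambda$, and the right-hand side is at most $\frac12|u(x^0)|$ in modulus by Lemma \ref{conv}. So $\psi_\xi(x^0)\neq0$, and it remains to establish \eqref{need}. Below, $C_1,C_2,\ldots$ depend only on $R$.

A combination $v(k)$ of $N=|W|$ unimodular geometric progressions satisfies the Tur\'an-type inequality
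\[
|v(k)|\le C_1(1+|k|)^N\max_{0\le k'<N}|v(k')|\qquad(k\in\mathbb Z).
\]
This follows from Newton's interpolation formula for $t^k$, whose divided differences of order less than $N$ at points of the unit circle are $O((1+|k|)^N)$. Put $p:=\lceil1/\hbar\rceil$ and apply the inequality successively along $p\omega_1,\ldots,p\omega_n$. With $s:=|x^0-x_*|/p$ we get
\[
|u(x^0)|\le C_2(1+s)^{nN}\max_{|x-x_*|\le C_2p}|u(x)|
\le C_2(1+s)^{nN}q^{p(s-C_2)/8}|u(x^0)| .
\]
Since $q^p\le e^{-1}$, this forces $s\le C_3$. Consequently
\[
X_j(x^0)\le\zeta^{1/h}(1-q)^2(e/q)^{C_4}.
\]
For $q\ge\frac12$ this implies \eqref{need} when $\zeta_0$ is small. The same is true for $q\le\frac12$ and $\ell\ge2hC_4$, because then $q^{-C_4}\le q^{-\ell/2h}\le2\zeta^{-1/2h}$. Finitely many values of $\ell$ remain. For these, a small $\zeta_0$ makes $q$ so small that the $\psi_{\xi_\mu}$ are a basis by Step 3.

We have found $|\Lambda|$ nonzero and mutually orthogonal functions, which proves (ii).
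\end{proof}

As an illustration take $R=A_1$, so that $\ell=c+2$. With $y:=\langle\xi,\alpha_1\rangle$ and $D:=1-2q\cos y+q^2$, the recursion \eqref{rec} gives
\[
\mathcal W=\frac{1+q}{1-q}\,\frac zD+O(z^2),\qquad
\hat E=2\cos\frac y2\,\Bigl(1-\frac zD+O(z^2)\Bigr)
\]
for the Hamiltonian \eqref{Hmin}. The Bethe equation is
\[
\ell y-4\sum_{k\ge1}\frac{q^k\sin ky}{k(1-q^k)}-2\,\partial_y\mathcal W=2\pi m,\qquad m=1,\ldots,c+1 .
\]
For $c=1$ the Hamiltonian is a $2\times2$ matrix with eigenvalues $\pm(1-q)$. The displayed terms reproduce them through order $q^4$, the first order at which $\partial_y\mathcal W$ contributes.

The matrix $\Delta^{1/2}\Theta\Delta^{1/2}$ is symmetric and real analytic in $q\in(0,1)$, so by Rellich's theorem \cite[Ch.~II]{Kato} its eigenvalues form analytic branches. The eigenvalues of $K$ in \eqref{eig} therefore continue analytically to all $0<q<1$, and their continuations exhaust the spectrum.

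\section{Continuum limit}\label{sec7}
The ordinary periodic quantum Toda chain attached to $\alpha_0,\ldots,\alpha_n$ has the Hamiltonian
\begin{equation}\label{Hc}
\mathsf H=-\tfrac12\nabla^2+U(u),\qquad U:=\sum_{j=0}^nd_j^{-1}Y_j,\qquad Y_j:=\zeta^{1/h}e^{-\langle\alpha_j,u\rangle},
\end{equation}
acting in $L^2(\mathfrak a)$. Any positive coefficients of the exponentials can be brought to this form by a translation of $u$. The potential tends to $+\infty$ at infinity, so the spectrum is discrete.

As in \eqref{rec}, there are unique formal series $\mathsf f\in\mathbb C[[Y]]$ and $\sum_k\mathsf b_k(p)\zeta^k$, where $\zeta=Y^\delta$, such that $\CT\mathsf f=1$ and
\begin{equation}\label{cfloq}
\mathsf H\bigl(e^{i\langle p,u\rangle}\mathsf f\bigr)=\Bigl(\tfrac12|p|^2+\sum_{k\ge1}\mathsf b_k(p)\zeta^k\Bigr)e^{i\langle p,u\rangle}\mathsf f .
\end{equation}
We put $\mathsf W(p):=\sum_{k\ge1}\mathsf b_k(p)\zeta^k/k$. When $\theta$ is the highest short root, this is, up to normalization, the Nekrasov-Shatashvili limit of Braverman's instanton partition function \cite{Br,BE}.

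\begin{theorem}[Quantization Conditions]\label{cont}
Let $0<\zeta<\zeta_0$. The series $\mathsf W(p)$ converges for $|\operatorname{Im}p|\le\frac18$. For each strictly dominant $\mu\in M^*$, the equation
\begin{equation}\label{NSq}
-p\log\zeta+2\sum_{\alpha\in R_+}m_\alpha\arg\Bigl(d_\alpha^{\,i\langle p,\alpha^\vee\rangle}\Gamma(1+i\langle p,\alpha^\vee\rangle)\Bigr)\alpha-\nabla\mathsf W(p)=2\pi\mu
\end{equation}
has a unique solution $p_\mu\in\mathfrak a$, where $\arg$ is the continuous branch that vanishes at $p=0$. The spectrum of $\mathsf H$, counted with multiplicities, consists precisely of the numbers
\[
\mathsf E_\mu=\tfrac12|p_\mu|^2+\zeta\partial_\zeta\mathsf W(p_\mu).
\]
\end{theorem}

\begin{proof}
Let $c\to\infty$, with $q$ determined by $q^\ell=\zeta(1-q)^{2h}$. Then $\hbar\to0$. Put $u=\hbar(x-x_*)$ and $\xi=\hbar p$, so that $X_j=(1-q)^2Y_j$.

\emph{Step 1: the Bethe equations.} Coefficientwise in $Y$ we have
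\[
\hbar^{-1}(g_\beta-1)\to-\tfrac12|\bar\beta|^2+i\langle p,\bar\beta\rangle,\qquad\hbar^{-1}(\Delta-1)\to-U .
\]
Thus \eqref{rec} tends to the recursion for \eqref{cfloq}, and $\hbar^{-1}b_k(\hbar p,0)z^k\to\mathsf b_k(p)\zeta^k$. By Lemma \ref{conv} these terms are bounded by $\tau^k$ for $|\operatorname{Im}p|\le\frac18$. Hence
\[
\hbar^{-1}\mathcal W(\hbar p)\to\mathsf W(p),\qquad\hbar^{-1}\log L_{\hbar p}\to\zeta\partial_\zeta\mathsf W(p),
\]
locally uniformly on $\mathfrak a$ together with the derivatives.

In terms of the $q$-gamma function, which tends to $\Gamma$ as $q\to1$ \cite{GR}, one has
\[
S_\alpha(\hbar p)=(1-q_\alpha)^{2it}\,\frac{\Gamma_{q_\alpha}(1+it)}{\Gamma_{q_\alpha}(1-it)},\qquad t=\langle p,\alpha^\vee\rangle .
\]
By \eqref{hid}, the divergent terms $\log(1-q)$ cancel against those in $\ell\hbar p$. So the maps $p\mapsto(\nabla\mathcal Y)(\hbar p)$ converge locally uniformly to the left-hand side of \eqref{NSq}. Their Jacobians are at least $1$ by Theorem \ref{main}, so the limit is strongly monotone as well. It follows that \eqref{NSq} has a unique solution, and that $\xi_\mu/\hbar\to p_\mu$.

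\emph{Step 2: the eigenvalues of $K$.} Let $\Theta_1:=\Theta/\vartheta(0)$ and consider the nonnegative operator $\mathsf H_\hbar:=\hbar^{-1}(1-\Delta^{1/2}\Theta_1\Delta^{1/2})$ in $\ell^2(P)$. By Theorem \ref{main}, its eigenvalues are $\hbar^{-1}$ and
\[
\mathsf E_{\mu,\hbar}:=\hbar^{-1}\Bigl(1-\frac{\vartheta(\xi_\mu)}{\vartheta(0)L_{\xi_\mu}}\Bigr),\qquad\mu\in\hat\Lambda .
\]
On the fundamental domain $\{\xi\mid|\langle\xi,\alpha\rangle|\le2\pi\text{ for }\alpha\in R\}$ of $2\pi Q^\vee$, Poisson summation gives
\begin{equation}\label{poisson}
\vartheta(\hbar p)/\vartheta(0)=e^{-\hbar|p|^2/2}+O(e^{-a/\hbar})
\end{equation}
uniformly, for some $a>0$. Hence $\mathsf E_{\mu,\hbar}\to\mathsf E_\mu$ for each fixed $\mu$. Moreover, since $|\log L_\xi|\le\hbar$, an upper bound on $\mathsf E_{\mu,\hbar}$ bounds $\xi_\mu/\hbar$, and then $\mu$ by Step 1. So for each $k$, the $k$th smallest eigenvalue of $\mathsf H_\hbar$ tends to the $k$th smallest of the $\mathsf E_\mu$.

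\emph{Step 3: convergence to $\mathsf H$.} We show that the same eigenvalue tends to the $k$th eigenvalue of $\mathsf H$. Embed $\ell^2(P)$ isometrically in $L^2(\mathfrak a)$ as step functions on the cells of the lattice $\hbar(P-x_*)$. The quadratic form of $\mathsf H_\hbar$ is a sum of two nonnegative terms,
\[
\langle\mathsf H_\hbar v,v\rangle=\hbar^{-1}\langle(1-\Delta)v,v\rangle+\hbar^{-1}\langle(1-\Theta_1)\Delta^{1/2}v,\Delta^{1/2}v\rangle .
\]
The multiplier $\hbar^{-1}(1-\Delta)$ tends to $U$ locally uniformly. For small $\hbar$ it is at least $\frac14\min(U,\hbar^{-1})$, because $\Delta\le e^{-(1-q)U}$ on $P$. By \eqref{poisson}, the symbol of $\hbar^{-1}(1-\Theta_1)$ tends to $\frac12|p|^2$ locally uniformly, and it is at least $\frac14\min(|p|^2,\hbar^{-1})-o(1)$ on the fundamental domain.

If $v_\hbar$ is obtained by sampling $v\in C_c^\infty(\mathfrak a)$, then Taylor's formula gives $\langle\mathsf H_\hbar v_\hbar,v_\hbar\rangle\to\langle\mathsf Hv,v\rangle$. As $C_c^\infty$ is a form core, the min-max principle bounds the upper limit of the $k$th eigenvalue by that of $\mathsf H$.

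Conversely, let $v_\hbar$ be unit vectors with $\langle\mathsf H_\hbar v_\hbar,v_\hbar\rangle$ bounded. Then $\|v_\hbar-\Delta^{1/2}v_\hbar\|\to0$. The two lower bounds above show that the mass of $v_\hbar$ does not escape to infinity, either in $u$ or in $p$. Here we use that the Fourier transform of a step function is the lattice transform times a factor tending to $1$ locally uniformly in $p$. By the Kolmogorov-Riesz criterion a subsequence converges in $L^2$ to some $v$. Restricting both integrals to large balls gives
\[
\tfrac12\|\nabla v\|^2+\int U|v|^2\le\liminf\,\langle\mathsf H_\hbar v_\hbar,v_\hbar\rangle .
\]
We apply this to the first $k$ normalized eigenvectors of $\mathsf H_\hbar$ and to their linear combinations. The min-max principle then gives the matching bound for the lower limit.
\end{proof}

\appendix
\section{A $q$-Bessel function}\label{appA}
Up to normalization, Jackson's second $q$-Bessel function \cite{GR} is the entire function
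\[
\Psi_t(X):=\sum_{k\ge0}\frac{q^{k^2}t^k(q^{k+1}t;q)_\infty}{(q;q)_k}X^k
=\sum_{N\ge0}\frac{(-t)^Nq^{N(N+1)/2}(X;q)_N}{(q;q)_N}.
\]
The second form follows by expanding $(q^{k+1}t;q)_\infty$ with Euler's formula and collecting the powers of $t$ with the $q$-binomial theorem. For $u\in\mathbb C[[X]]$, let $B_tu$ be obtained from $u/(X;q)_\infty$ by replacing each $X^k$ with $q^{k^2}t^kX^k$.

Applying Euler's two expansions to the second form gives
\[
\frac{\Psi_t(X)}{(X;q)_\infty}=\sum_{k\ge0}\frac{(q^{k+1}t;q)_\infty}{(q;q)_k}X^k .
\]
Thus $B_t\Psi_t=\Psi_t$. Since $B_t(X^ku)=q^{k^2}t^kX^kB_{tq^{2k}}u$, it follows that
\begin{equation}\label{A1}
B_t\bigl(X^k\Psi_{tq^{2k}}\bigr)=q^{k^2}t^k\,X^k\Psi_{tq^{2k}} .
\end{equation}
Comparing the coefficients of $X^k$ in the first form yields the first of the relations
\begin{equation}\label{A2}
(1-t)\Psi_t=\Psi_{t/q}-tX\Psi_{tq},\qquad
(1-t)\Psi_{1/t}=X\Psi_{q/t}-t\Psi_{1/(tq)},
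\end{equation}
and the second is obtained from it by $t\to1/t$. Finally, the second form terminates at $X=q^{-m}$ with $m\in\mathbb N$, where it gives
\begin{equation}\label{A3}
\Psi_t(q^{-m})=\sum_{N=0}^m\frac{q^{-N(m-N)}(q;q)_m}{(q;q)_N(q;q)_{m-N}}\,t^N=t^m\Psi_{1/t}(q^{-m}).
\end{equation}

\end{document}
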